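\documentclass[aps,prl,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\oz}{\overline{z}}
\newcommand{\bk}{{\bf k}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\tProb}{\widetilde{\rm Prob}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{A Sharp Viscous Ceiling on the Effective Potentials of Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective potentials that govern turbulent time-averages are shown to obey a quantitative realizability condition. For every Leray solution of the three-dimensional Navier-Stokes equations stirred at large scales by white noise, the potential of a non-negative quadratic statistic lies, above the mean, under an explicit straight line. For the dissipation the slope is exact and proportional to the viscosity, and the potential is determined up to an additive constant of the same order. For moments of degree higher than two the potential vanishes on a half-line, so that the mean is not its only minimum. The exact slope is also found for a 3-mode system of Lorenz. The ceiling rejects closures that pass the tests of positivity and convexity.
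\end{abstract}
\pacs{47.27.-i, 47.10.ad, 05.40.-a}
\maketitle

In nonequilibrium statistical mechanics it has been understood since Onsager and Machlup \cite{OM} that a variational principle for the mean is also a law for the fluctuations about it. Eyink \cite{Ey} carried this idea over to turbulence. There the {\em effective potential} $V$ of a variable $Z(u)$ is meant to describe its time-average $\oz_T=\frac1T\int_0^T Z(u(t))\,dt$ through
\be \Prob(\oz_T\approx z)\sim e^{-TV[z]}. \label{LD}\ee
Eyink and Alexander \cite{EA} required $V$ to be non-negative and convex, with the ensemble mean as its only minimum, and they used these realizability conditions to screen closures. The conditions survive multiplication of $V$ by any positive constant. They therefore leave open how large the true potential is.

Since then, long-time large deviations have been established for the two-dimensional stochastic Navier-Stokes equations \cite{2D}, with rate functions given by variational formulas. In three dimensions there are small-noise large deviations on finite time intervals \cite{GHW}, and estimates of the mean and variance of the dissipation \cite{CP}. Explicit potentials are known for Langevin models. Quadratic statistics then have asymptotically linear potentials \cite{BD,Far}, while higher moments fluctuate by isolated bursts and violate the scaling in Eq.~(\ref{LD}) \cite{NT}. It is far from evident that a three-dimensional fluid can imitate such models, since a strong large-scale flow is expected to break down into a cascade. We know of no earlier upper bound on $V$ for that case. Here we obtain one, with the best possible slope, at every Reynolds number.

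We consider solenoidal, zero-mean velocity fields on the torus $(\mathbb R/2\pi\mathbb Z)^3$ obeying
\be du+[B(u,u)-\nu\Delta u]\,dt=dW, \label{NS}\ee
where $B(u,v)$ is the solenoidal part of $u\cdot\nabla v$. The volume-averaged $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\langle\cdot\rangle$ is the expectation. The covariance $Q\neq0$ of the Wiener process $W$ multiplies the Fourier mode $\bk$ by $q_\bk=q_{-\bk}\geq0$, with $\sum k^mq_\bk<\infty$ for all $m$. Forcing of finitely many modes is allowed. Put
\be \varepsilon=\tfrac12{\rm Tr}\,Q,\qquad h_*=\frac\nu2\min_{\bk}\frac{k^2}{q_\bk}. \label{hstar}\ee
The energy dissipated up to time $t$ is
\be D(t)=\tfrac12\|u(0)\|^2-\tfrac12\|u(t)\|^2+X(t)+\varepsilon t,\qquad X(t)=\int_0^t(u,dW). \label{D}\ee
By a {\em Leray solution} we mean a weak solution of Eq.~(\ref{NS}), adapted to a filtration $\cF_t$ for which $W$ is a Wiener process, with paths weakly continuous in $L^2$, such that almost surely
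\be D(t)-D(s)\geq\nu\int_s^t\|\nabla u\|^2dt'\quad\mbox{for $s=0$ and almost every $s>0$, and all $t\geq s$.} \label{EI}\ee
Equality holds where the solution is smooth. By Fubini's theorem almost every deterministic $s$ is {\em good}, in the sense that the inequality from $s$ holds almost surely. We assume $\langle\exp(h_*\|u(0)\|^2)\rangle<\infty$. Such solutions arise as limits of Galerkin approximations \cite{FG,GHW}, with either deterministic or stationary initial data. In the latter case It\^o's formula bounds the exponential moment uniformly in the cutoff. We assume no uniqueness, regularity or mixing.

Call a wavevector $\bk_0$ {\em admissible} if $q_\bk>0$ for all $0<k\leq k_0$, and write $q_0=q_{\bk_0}$. Every forced wavevector is admissible if the forcing fills a band $1\leq k\leq k_f$, or if it acts on all modes. With $(e_1,e_2,n)$ a right-handed orthonormal frame and $n=\bk_0/k_0$, let
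\be U=e_1\sin(\bk_0\cdot x)+e_2\cos(\bk_0\cdot x) \label{U}\ee
be the corresponding helical wave. We allow any variable $Z\geq0$ that is lower semicontinuous on $L^2$ and homogeneous of degree $p$, with $0<Z(U)<\infty$. Examples are the energy, the moments of $|u|$ and $|\nabla u|$, and the absolute structure functions at separations $\ell$ with $\bk_0\cdot\ell\notin2\pi\mathbb Z$. Let $\oz$ be any finite number such that
\be \liminf_{T\to\infty}\Prob(\oz_T>\oz-\eta)>0\quad\mbox{for all }\eta>0. \label{typ}\ee
The limit of $\oz_T$ in probability qualifies, if it exists. By Birkhoff's theorem, so does the ensemble mean in any stationary solution. For the dissipation we take $\oz_T=D(T)/T$, $\oz=\varepsilon$ and $Z=\nu\|\nabla u\|^2$. For $z>\oz$, let $V^+[z]$ and $V^-[z]$ be the upper and lower limits of $-T^{-1}\log\Prob(\oz_T\geq z)$. They both equal $V[z]$ whenever Eq.~(\ref{LD}) holds with a convex $V$ that vanishes at $\oz$ and is finite above it.

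Our result is that the following hold for every $\nu>0$, every Leray solution, every admissible $\bk_0$ and all $z>\oz$.

{\em (i)} If $p=2$, then
\be V^+[z]\leq\frac{\nu^2k_0^4}{2q_0Z(U)}\,(z-\oz). \label{ceil}\ee

{\em (ii)} If $p>2$, then $\Prob(\oz_T\geq z)\geq\exp(-CT^{2/p})$ for some $C$ and all large $T$. Hence $V^\pm[z]=0$.

{\em (iii)} If the minimum in Eq.~(\ref{hstar}) is attained at an admissible wavevector, then the potential of the dissipation satisfies
\be h_*\frac{(z-\varepsilon)^2}{z}\leq V^-[z]\leq V^+[z]\leq h_*(z-\varepsilon), \label{wedge}\ee
and $\langle e^{hD(T)}\rangle$ is finite for all $T$ if and only if $h\leq h_*$.

The two sides of Eq.~(\ref{wedge}) differ by less than $h_*\varepsilon$. Thus the asymptotic slope is exactly $h_*$, as for the Stokes equation, and at fixed forcing and fixed $z$ the potential is exactly of order $\nu$. For the energy, Eq.~(\ref{ceil}) has slope $\nu^2k_0^4/q_0$. This too is exact if the minimum in Eq.~(\ref{hstar}) occurs at an admissible $k_0=1$, as follows from Eq.~(\ref{wedge}) and $D(T)\geq\nu\int_0^T\|u\|^2dt$. The condition of a unique minimum therefore degenerates as $\nu\to0$ for quadratic statistics, and by {\em (ii)} it is false at every $\nu$ for higher ones.

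The left side of Eq.~(\ref{wedge}) is Farago's function for one Langevin mode \cite{Far}, and it follows from the usual exponential martingale \cite{KS}. The quadratic variation of $X$ is $Y(t)=\int_0^t(Qu,u)\,dt'\leq D(t)/2h_*$. Since $\exp(\theta X-\theta^2Y/2)$ is a supermartingale and $X(T)\geq D(T)-\varepsilon T-\frac12\|u(0)\|^2$,
\[ \left\langle e^{(\theta-\theta^2/4h_*)D(T)}\right\rangle\leq e^{\theta\varepsilon T}\left\langle e^{\theta\|u(0)\|^2/2}\right\rangle,\qquad0\leq\theta\leq2h_*. \]
Chebyshev's inequality with $\theta=2h_*(z-\varepsilon)/z$ gives the lower bound, and $\theta=2h_*$ gives finiteness for $h\leq h_*$. Averaging Eq.~(\ref{EI}) and using Gronwall's lemma also gives $\sup_t\langle\|u(t)\|^2\rangle<\infty$. Hence $D(T)/T\to\varepsilon$ in probability, which verifies Eq.~(\ref{typ}) for the dissipation.

The new assertions all rest on one estimate, for the probability of a laminar burst. Let $\alpha(t)=\min(t,1)$ and
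\[ I_\tau=\frac1{2q_0}\int_0^\tau(\dot\alpha+\nu k_0^2\alpha)^2dt,\qquad\mbox{so that}\quad\frac{I_\tau}{\tau-1}\to\frac{\nu^2k_0^4}{2q_0}\quad(\tau\to\infty). \]
{\em Given $\tau>1$, $M>0$ and $0<\eta<1$, there exist $\tau_0$ and $R_0$ with the following property. For every $t_1\geq\tau_0$ there is a good time $t_0\in[t_1-\tau_0,t_1]$ such that}
\be \Prob\Big(\cA\cap\Big\{\sup_{0\leq t\leq\tau}\|u(t_1+t)-R\alpha(t)U\|\leq\eta R\Big\}\Big)\geq e^{-(I_\tau+\eta)R^2}\,\Prob(\cA) \label{burst}\ee
{\em for all $R\geq R_0$ and all events $\cA\in\cF_{t_0}$ on which $\|u(t_0)\|\leq M$.}

To deduce {\em (i)}--{\em (iii)}, place the burst at the end of the averaging interval, $t_1=T-\tau$, and take $\cA=\{\oz_{t_0}>\oz-\eta,\ \|u(t_0)\|\leq M\}$. By Eq.~(\ref{typ}) and the energy bound, $M$ can be fixed so that $\Prob(\cA)$ stays away from zero as $T\to\infty$. Let $Z_\eta$ be the infimum of $Z$ over the ball $\|u-U\|\leq\eta$, which tends to $Z(U)$ as $\eta\to0$. Choose $R$ by
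\[ (\tau-1)Z_\eta R^p=(z-\oz+2\eta)T. \]
On the event in Eq.~(\ref{burst}) we have $T\oz_T\geq(\oz-\eta)t_0+(\tau-1)Z_\eta R^p\geq zT$ for large $T$, because $T-t_0$ is bounded. For the dissipation this uses Eq.~(\ref{EI}) with $s=t_0$. Therefore
\[ -\log\Prob(\oz_T\geq z)\leq(I_\tau+\eta)\left[\frac{(z-\oz+2\eta)T}{(\tau-1)Z_\eta}\right]^{2/p}+O(1). \]
This is {\em (ii)}. For $p=2$, letting $T\to\infty$, then $\eta\to0$, then $\tau\to\infty$ gives {\em (i)}. With $Z(U)=\nu k_0^2$ it gives the right side of Eq.~(\ref{wedge}). Finally, if $h>h_*$, choose $\tau$ and $\eta$ with $h(\tau-1)Z_\eta>I_\tau+\eta$. Letting $R\to\infty$ in Eq.~(\ref{burst}) at a fixed large $T$ shows that $\langle e^{hD(T)}\rangle=\infty$.

We shall prove Eq.~(\ref{burst}) by a change of measure. Let $c(t)$ be an adapted control on $[t_1,t_1+\tau]$, switched off at the time $\sigma$ when its {\em action} $\frac12\int\|Q^{-1/2}c\|^2dt$ reaches a level $J$. By Girsanov's theorem, $\tW=W-\int c\,dt$ is a Wiener process with covariance $Q$ under an equivalent measure $\tProb$, which agrees with $\Prob$ on $\cF_{t_1}$. The density $d\Prob/d\tProb$ is at least $e^{-J-S}$, where $S$ is a stochastic integral whose second moment under $\tProb$, given $\cF_{t_1}$, is at most $2J$. Thus $|S|\leq\sqrt{8J}$ with conditional probability at least $3/4$. For $\cA\in\cF_{t_1}$ and any event $\cG$ it follows that
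\be \tProb(\cG\,|\,\cA)\geq\tfrac12\quad\Longrightarrow\quad\Prob(\cA\cap\cG)\geq\tfrac14e^{-J-\sqrt{8J}}\,\Prob(\cA). \label{Gir}\ee
We always take $J=(I_\tau+\eta/2)R^2$.

The mechanism is seen most easily in the 3-mode system of Lorenz \cite{Lor} studied in Ref.~\cite{EA},
\[ \dot x_i=A_ix_jx_k-\nu_ix_i+f_i,\qquad A_1+A_2+A_3=0, \]
where $(i,j,k)$ is cyclic and the white noises $f_i$ have covariances $2\kappa_i>0$. Here $U=(1,0,0)$, $\nu k_0^2$ becomes $\nu_1$, $q_0$ becomes $2\kappa_1$, and $h_*=\min_i\nu_i/4\kappa_i$. Take $t_0=t_1$ as the origin of time and put $v=x-R\alpha U$. Choose $c$ to cancel the drift of $v$ and replace it by $-Rv$, so that $dv=-Rv\,dt+d\tW$ up to time $\sigma$. The nonlinearity vanishes on the $x_1$-axis, so
\[ c=R(\dot\alpha+\nu_1\alpha)U+O(R|v|+|v|^2). \]
With probability tending to one, an Ornstein-Uhlenbeck process of rate $R$ started in $|v|\leq M$ satisfies $\sup|v|\leq\eta R$ and $\int_0^\tau|v|^2dt\leq R^{-1/2}$. On that event the action is at most $(I_\tau+o(1))R^2<J$, so the control is never switched off. Then Eq.~(\ref{Gir}) gives Eq.~(\ref{burst}), and all the arguments above apply. For $E_1=\frac12x_1^2$ we obtain
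\be V^+_{E_1}[E]\leq\frac{\nu_1^2}{2\kappa_1}\,(E-\overline E_1),\qquad E>\overline E_1. \label{triad}\ee
Since $2\nu_1E_1$ never exceeds the dissipation rate, this slope is exact when $h_*=\nu_1/4\kappa_1$. That is the case for the parameters of Ref.~\cite{EA}, $\nu_1=\kappa_2=\kappa_3=10^{-3}$ and $\kappa_1=\nu_2=\nu_3=1$, where the slope is $5\times10^{-7}$. With the mean $\overline E_1\approx2.23$ reported there, the potential at twice the mean is below $1.2\times10^{-6}$. This is the variable for which the quasinormal closure was found to be unrealizable, and we now see that its true potential is almost flat to the right of the mean.

For modelling, Eq.~(\ref{ceil}) is an {\em a priori} test that needs only the viscosity and the forcing spectrum. It detects errors that the earlier conditions miss. Suppose that a closure represents the amplitude $(u,U)$ by a linear Langevin equation with eddy damping rate $\gamma$ and variance $\oz$. Its potential for $Z=(u,U)^2$ is $\gamma(z-\oz)^2/(4z\oz)$ \cite{BD}, which is non-negative and convex, with a unique minimum, for every $\gamma>0$. However, it satisfies Eq.~(\ref{ceil}) only if
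\[ \gamma\leq2\nu^2k_0^4\,\oz/q_0. \]
The Stokes equation gives equality. A closure in which $\gamma$ and $\oz$ tend to positive finite limits as $\nu\to0$ necessarily fails at high Reynolds number.

We now prove Eq.~(\ref{burst}) for Navier-Stokes. The 3-mode argument does not extend directly, because infinitely many modes may be unforced or too weakly forced to be controlled. They must stay quiet by themselves in a shear of strength $R\to\infty$. We first construct a norm in which this shear produces no growth. Below, $C$ denotes constants that depend only on $\nu$, $Q$ and $\bk_0$. Subscripts $n$ and $h$ denote components along and perpendicular to $n$, $P$ projects onto the modes $k\leq k_0$, and $\Pi=1-P$.

The wave (\ref{U}) satisfies $B(U,U)=0$ and $\Delta U=-k_0^2U$. The linearization about it is
\[ Lv=B(U,v)+B(v,U)=U\cdot\nabla v+v_n\partial_nU+\nabla\phi,\qquad\Delta\phi=-2\,\partial_nU\cdot\nabla v_n. \]
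With $\omega(v)=n\cdot{\rm curl}\,v$, direct differentiation gives
\be \Delta(Lv)_n=U\cdot\nabla(\Delta+k_0^2)v_n,\qquad\omega(Lv)=U\cdot\nabla\big(\omega(v)-k_0v_n\big). \label{OS}\ee
These equations were used by Shi and Wang \cite{SW}, who exploited their symmetry to control the vorticity and proved stability of a helical wave under perturbations of relative size $Re^{-7/4}$. It follows from Eq.~(\ref{OS}) that $\chi(v)=\Delta v_n+k_0\,\omega(v)$ is simply advected: $\chi(Lv)=U\cdot\nabla\chi(v)$. On the range of $\Pi$ define
\be (v,w)_*=\big(\Delta_h\chi(v),\Delta_h\chi(w)\big)+\big(\Delta_h\Delta v_n,\Delta_h(\Delta+k_0^2)w_n\big)+(v^0,w^0), \label{star}\ee
where $v^0$ is the part of $v$ with $\bk_h=0$. The middle term is the form familiar from Kolmogorov flow \cite{LWZ}. The operator $U\cdot\nabla$ is antisymmetric and commutes with $\Delta_h$. Also $(Lw)^0=0$, because $w^0_n=0$. Since the form (\ref{star}) is diagonal in $\bk$, we conclude that
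\be (\Pi Lw,w)_*=0\quad\mbox{whenever }w=\Pi w. \label{cons}\ee

To identify this norm, let $|f|_m^2=\sum_\bk(1+k_h^2)^m|\hat f_\bk|^2$ and $N(v)=|v|_3+|\Delta v_n|_2$. Incompressibility gives $k_h^2|\hat v_\bk|^2=|\hat\omega_\bk|^2+k^2|\hat v_{n,\bk}|^2$. If $\bk_h\neq0$, then $k_h=|\bk\times\bk_0|/k_0\geq1/k_0$. If $k>k_0$, then $k^2-k_0^2\geq k^2/(1+k_0^2)$, both squares being integers. Hence for $\bk_h\neq0$ and $k>k_0$ the contribution of the mode $\bk$ to $\|w\|_*^2$ is comparable to
\[ k_h^4\big(|\hat\omega_\bk|^2+k^4|\hat w_{n,\bk}|^2\big)\asymp k_h^6|\hat w_\bk|^2+k_h^4k^4|\hat w_{n,\bk}|^2. \]
Thus $\|w\|_*$ is equivalent to $N(w)$ on the range of $\Pi$. In particular $G(w)=(-\Delta w,w)_*^{1/2}$ satisfies $\|w\|_*\leq G(w)$ and $|\nabla w|_3\leq CG(w)$.

The nonlinearity is controlled in the same norm:
\be |(\Pi B(v,v),w)_*|\leq C\,N(v)\,|\nabla v|_3\,G(w). \label{NL}\ee
To see this, note that $\bk_h$ ranges over a two-dimensional lattice and $k_n$ over $k_0^{-1}\mathbb Z$. Use Young's inequality $\ell^2*\ell^1\subset\ell^2$ in $k_n$, and the algebra property of $H^m$, $m>1$, in two dimensions. For $m=2,3$ this gives
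\be |fg|_m\leq C|f|_m\big(|g|_m+|\partial_ng|_m\big),\qquad\|g\|_{L^\infty}\leq C\big(|g|_2+|\partial_ng|_2\big). \label{prod}\ee
With $F=B(v,v)$, the left side of Eq.~(\ref{NL}) is at most $CN(|\nabla|^{-1}F)\,G(w)$. Now $F$ is the projection of ${\rm div}(v\otimes v)$, and $\Delta F_n=\Delta(v\cdot\nabla v_n)-\partial_n(\partial_iv_j\,\partial_jv_i)$. Therefore
\[ N(|\nabla|^{-1}F)\leq C\big(|v\otimes v|_3+|\nabla(v\cdot\nabla v_n)|_2+|\partial_iv_j\,\partial_jv_i|_2\big). \]
By Eq.~(\ref{prod}), the first term is at most $C|v|_3|\nabla v|_3$. The other two consist of products of three types. Those of type $\nabla v\,\nabla v_n$ and $v\,\nabla\nabla v_n$ are bounded by $C|\nabla v|_2|\Delta v_n|_2$, and those of type $\nabla_hv\,\nabla_hv$ by $C|v|_3|\nabla v|_3$. This proves Eq.~(\ref{NL}).

Before the burst begins we bring the fluid nearly to rest, by Leray's argument for eventual regularity (cf.\ Ref.~\cite{Fl}). Fix a small $\delta>0$, to be chosen in terms of $\tau$ and $\eta$. Let $t_0\in[t_1-\tau_0,t_1-\tau_0+1]$ be good, and put $b=W-W(t_0)$ and $y=u-b$. Then
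\be \dot y+B(y+b,y+b)-\nu\Delta y=\nu\Delta b. \label{y}\ee
It\^o's formula for $(u,b)$ and $\|b\|^2$ turns Eq.~(\ref{EI}) into the usual pathwise energy inequality for Eq.~(\ref{y}). We use three classical facts \cite{RRS}, whose proofs are unaffected by the spatially smooth terms containing $b$. First, $H^1$ data generate a strong solution, smooth in $x$ at later times, which continues as long as $\int\|y\|_{L^\infty}^2dt$ is finite. Second, any weak solution that obeys the energy inequality from the same data coincides with it. Third, if the data in $H^1$ and $b$ in $H^7$ are small enough, the strong solution exists for two units of time and is as small as we please in $H^4$ during the second unit.

Suppose that $\|u(t_0)\|\leq M$ and $\|b\|_{H^7}\leq\rho$ on $[t_0,t_1]$. The source terms in the energy inequality are at most $C\rho(\|y\|^2+\|y\|)$. For small $\rho$, Gronwall's lemma then gives
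\[ \int_{t_1-2}^{t_1-1}\|\nabla y\|^2dt\leq C\big(M^2e^{-\nu\tau_0}+\rho^2\big). \]
If $\tau_0$ is large and $\rho$ small, the three facts apply from some time in this interval. They show that $u$ is a strong solution near $t_1$, with
\be \|u(t_1)\|_{H^4}\leq\delta. \label{rest}\ee
The condition on $b$ is independent of $\cF_{t_0}$. It has probability at least some $\pi_0>0$, independent of $t_1$ and $R$, because a centered Gaussian measure on a separable Banach space charges every ball about zero. Let $\cA'\in\cF_{t_1}$ be its intersection with $\cA$, so that $\Prob(\cA')\geq\pi_0\Prob(\cA)$.

Now move the origin of time to $t_1$, with $W(0)=0$. Put $a=R\alpha$ and $v=u-aU$, and choose
\[ \lambda=R^{7/4},\qquad K=R^{1/20}>k_0. \]
Let $P_K$ project onto $k\leq K$, and define $\zeta=Pv+\Pi W$ and $\xi(t)=\int_0^tP_K\zeta\,dt'$. Our control is $c=c_1+c_2+c_3$, with
\be c_1=(\dot a+\nu k_0^2a)U,\qquad c_2=P[aLv+B(v,v)-\nu\Delta v],\qquad c_3=-2\lambda\dot\xi-\lambda^2\xi. \label{control}\ee
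The first term drives the wave, and its action is $I_\tau R^2$. The second cancels the remaining drift of the modes $k\leq k_0$. The third removes the low frequencies from the noise. All three act only on forced modes: the first two by admissibility, and the third because $\zeta$ vanishes on unforced modes. Substitution in Eq.~(\ref{NS}) shows that for $t\leq\sigma$
\[ d\dot\xi=-(2\lambda\dot\xi+\lambda^2\xi)\,dt+P_K\,d\tW,\qquad(1-P_K)\zeta=(1-P_K)\tW. \]
With $g(t)=te^{-\lambda t}$, the solution is
\be \xi=g\,Pu(0)+\xi',\qquad\xi'(t)=\int_0^tg(t-s)\,P_K\,d\tW(s). \label{xi}\ee
For the purpose of defining an event, extend $\xi$, $\xi'$ and $c_3$ to all of $[0,\tau]$ by these formulas. Let $\cG$ be the event that
\be \sup_{t\leq\tau}\Big(R^2\|\xi'\|_{H^7}+\|\dot\xi'\|_{H^7}+R\,\|(1-P_K)\tW\|_{H^7}\Big)\leq\delta,\qquad\int_0^\tau\|Q^{-1/2}c_3\|^2dt\leq\delta^2R^2. \label{good}\ee

We claim that $\tProb(\cG|\cA')\to1$ as $R\to\infty$, uniformly in $t_1$ and $\cA$. Let $H$ be the H\"older seminorm of exponent $1/3$ of $\tW$ in $H^7$ on $[0,\tau]$. It is finite almost surely, and its conditional law is independent of $R$. Integration by parts gives
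\[ \xi'(t)=g(t)P_K\tW(t)+\int_0^t\dot g(t-s)\,P_K[\tW(s)-\tW(t)]\,ds, \]
and the same formula holds for $\dot\xi'$ with $\dot g$ in place of $g$. Hence $R^2\|\xi'\|_{H^7}\leq CHR^2\lambda^{-4/3}=CHR^{-1/3}$ and $\|\dot\xi'\|_{H^7}\leq CH\lambda^{-1/3}$. By Doob's inequality and the smoothness of the forcing, the mean square of $\sup_t\|(1-P_K)\tW\|_{H^7}$ is $O(K^{-60})=O(R^{-3})$. Finally, $c_3$ is given by Eq.~(\ref{xi}) with $\ddot g$ in place of $g$, and $\int_0^\infty\ddot g^2dt=5\lambda/4$. The integral in Eq.~(\ref{good}) therefore has mean at most $C\lambda(K^3\tau+\delta^2)=O(R^{19/10})$. The claim follows.

It remains to follow the solution on $\cA'\cap\cG$, for $t\leq\min(\sigma,\tau)$. The field $v-\zeta=\Pi(u-W)$ is driven by the large but rapidly oscillating term $-a\Pi L\dot\xi$. We remove that term by setting
\[ r=\zeta-a\Pi L\xi,\qquad w=v-r=\Pi(u-W)+a\Pi L\xi. \]
Then $w=\Pi w$, $w(0)=\Pi u(0)$, and Eq.~(\ref{NS}) gives
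\begin{align}
&\dot w+a\Pi Lw-\nu\Delta w+\Pi B(w+r,w+r)=f, \label{w}\\
&f=a^2\Pi L\Pi L\xi+\dot a\,\Pi L\xi-\nu a\Delta\Pi L\xi-a\Pi L(1-P_K)\zeta+\nu\Delta\Pi\zeta. \nonumber
\end{align}
The operator $L$ loses one derivative. The term $gPu(0)$ in $\xi$ is harmless, because $a\leq Rt$ implies $(a^2+a+\dot a)g\leq C(R^2\lambda^{-3}+R\lambda^{-1})\leq C$, while $|\dot g|\leq1$. Consequently Eqs.~(\ref{rest}) and (\ref{good}) give
\[ \|r\|_{H^4}+\|f\|_{H^4}+\|w(0)\|_*\leq C\delta. \]
Take the product $(\cdot,\cdot)_*$ of Eq.~(\ref{w}) with $w$. The only term of size $R$ drops out by Eq.~(\ref{cons}). As long as the solution is strong, Eq.~(\ref{NL}) yields
\[ \frac12\frac d{dt}\|w\|_*^2+\nu G^2\leq C(\|w\|_*+\delta)(G+\delta)G+C\delta\|w\|_*,\qquad G=G(w). \]
While $C(\|w\|_*+\delta)\leq\nu/2$, this implies
\[ \frac d{dt}\|w\|_*^2+\frac\nu2G^2\leq C\delta^2. \]
Since $G\geq\|w\|_*$, we get $\|w\|_*\leq C\delta$ and $\int G^2dt\leq C\delta^2\tau$. For $\delta$ small, independently of $R$, the provisional bound on $\|w\|_*$ therefore persists by continuity. Moreover $\|u\|_{L^\infty}\leq R+C(G+\delta)$ by Eq.~(\ref{prod}), so the strong solution cannot break down. The given Leray solution coincides with it, and thus
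\[ \|u-R\alpha U\|=\|w+r\|\leq C\delta\quad\mbox{for }t\leq\min(\sigma,\tau). \]

Because $P$ has finite rank and its modes are forced, this bound gives $\|Q^{-1/2}c_2\|\leq C\delta R$. Together with Eq.~(\ref{good}), it shows that the action accumulated by time $\min(\sigma,\tau)$ is at most $R^2(\sqrt{I_\tau}+C\delta\sqrt\tau)^2$. We fix $\delta$ so that this is less than $J$. Then $\sigma>\tau$ on $\cA'\cap\cG$, and the burst is completed. For large $R$, Eq.~(\ref{Gir}) bounds its probability below by
\[ \tfrac14\pi_0\,e^{-J-\sqrt{8J}}\,\Prob(\cA)\geq e^{-(I_\tau+\eta)R^2}\,\Prob(\cA). \]
This proves Eq.~(\ref{burst}), and with it {\em (i)}--{\em (iii)}.

The scope of these results should be kept in mind. They concern fluctuations above the mean, with $T\to\infty$ taken at fixed viscosity. The bursts reach velocities of order $T^{1/p}$, which Gaussian forcing permits, and a parabolic potential may still describe moderate fluctuations at practical averaging times. A closure that violates the ceiling has the wrong potential, but it need not have the wrong mean. We have not proved that $V^+=V^-$, nor treated forcing that leaves the largest scales unstirred. Within these limits, the size of the exact potential can now be compared with that of a closure before any simulation is made. In particular, a Rayleigh-Ritz calculation that returns a finite generating function for the dissipation at a perturbation field $h>h_*$ is known to be in error.

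\end{document}
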